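\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\overline{\operatorname{conv}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

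\title{Near-Extremal Representatives in Critical Sobolev--Hodge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $1\le\ell\le n-1$ and $1<p<\infty$, and let $m(v)$ be the least supremum
norm of a form with the same differential as $v$.  We show that for each
$\eps>0$ and each $v\in\dot W^{n/p,p}(\R^n;\Lambda^\ell)$ there is $u$ with
$du=dv$ and
\[
 \norm u_{L^\infty}\le(1+\eps)\,m(v),\qquad
 \norm u_{\dot W^{n/p,p}}\le C_\eps\norm v_{\dot W^{n/p,p}}.
\]
The statement is false for $\eps=0$.  It follows from a pointwise theorem: if
$w$ is any bounded form with $dw=dv$, then $u(x)$ can be placed within
$\eps\norm w_{L^\infty}$ of the convex hull of the averages of $w$ over balls
centered at $x$.  Thus one regular representative inherits, up to $\eps$, all
convex constraints on the values of $w$.  The theorem holds in Besov and
Triebel--Lizorkin spaces of every order $s>(n-\ell)/p$.  The main tool is an
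upcrossing estimate for a multiscale cutoff, weighted by the heat extension of
an integrable form.
\end{abstract}

\maketitle

\section{Introduction}

A form $v$ with coefficients in a critical Sobolev space need not be bounded,
but it has a bounded \emph{representative}, that is, a bounded form $u$ with
$du=dv$; see \cite{VS10}.  Bourgain and Brezis \cite{BB03,BB07} discovered that
in $\dot W^{1,n}$ one can also keep the Sobolev regularity.  Bousquet, Russ,
Wang and Yung \cite{BRWY19} extended this to $\ell$-forms in
$\dot F^{n/p}_{p,q}$ with $p>n-\ell$.  Ars\'enio \cite{Ars26a,Ars26b} went
beyond that restriction, reaching all degrees in $\dot B^{n/p}_{p,q}$ for
$1\le q\le p\le2$ and in $\dot F^{n/p}_{p,q}$ for $1<p\le q\le2$.  Dai, Deng,
Shi, Wu and Yang \cite[Theorem~1.1]{DDSWY26} treat $\dot W^{n/p,p}$ for all
$1<p<\infty$ and $1\le\ell\le n-1$, with the conclusion
\begin{equation}\label{eq:known}
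 du=dv,\qquad
 \norm u_{L^\infty}+\norm u_{\dot W^{n/p,p}}\lesssim\norm v_{\dot W^{n/p,p}}.
\end{equation}

These results bound $\norm u_{L^\infty}$ by a multiple of the critical norm.
The smallest conceivable bound is
\[
 m(v)=\inf\{\norm w_{L^\infty}:dw=dv\},
\]
where the competitors need have no regularity at all.  It may be much smaller
than the critical norm of $dv$, as a sum of many distant translates of one test
form shows.  We prove that regular representatives come arbitrarily close to
$m(v)$, with uniform control of their regularity.  In fact they can imitate any
bounded representative pointwise.  Write $A_rw(x)$ for the mean of $w$ on
$B(x,r)$, and put
\[
 \cK_w(x)=\conv\{A_rw(x):r>0\}\subset\Lambda^\ell\R^n.
\]
Throughout, $\dot W^{s,p}=\dot F^s_{p,2}$.

\begin{theorem}[Near-extremal selection]\label{thm:main}
Suppose that $1\le\ell\le n-1$, $1<p<\infty$, $1\le q\le\infty$ and
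$sp>n-\ell$.  Let $Y$ be $\dot F^s_{p,q}(\R^n;\Lambda^\ell)$ or
$\dot B^s_{p,q}(\R^n;\Lambda^\ell)$, and let $0<\eps<1$.  If $v\in Y$,
$w\in L^\infty$ and $dw=dv$, then there is $u\in Y\cap L^\infty$ with $du=dv$,
\begin{equation}\label{eq:main}
 \dist\bigl(u(x),\cK_w(x)\bigr)\le\eps\norm w_{L^\infty}\quad\text{a.e.},
 \qquad \norm u_Y\le C_\eps\norm v_Y.
\end{equation}
Here $C_\eps\le\exp(C\eps^{-C})$ with $C=C(n,\ell,s,p,q)$.  In particular,
every $v\in Y$ with $m(v)<\infty$ has a representative satisfying
\begin{equation}\label{eq:sharp}
 \norm u_{L^\infty}\le(1+\eps)\,m(v),\qquad\norm u_Y\le C_\eps\norm v_Y.
\end{equation}
When $sp=n$ this applies to all $v\in Y$, since then $m(v)\lesssim\norm v_Y$.
\end{theorem}

Thus \eqref{eq:sharp} contains \eqref{eq:known}.  To our knowledge it is new
even for the divergence equation in $\dot W^{1,n}$.  By \eqref{eq:main}, if $w$
takes values in a closed convex set $K$, then $u$ takes values in the
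$\eps\norm w_{L^\infty}$-neighborhood of $K$.  The same $u$ serves for all such
$K$, which may be a comass ball, or a set without symmetry or interior.
Constraints depending on $x$ are treated in Corollary~\ref{cor:local}.

Neither the loss $\eps$ nor the restriction on $s$ can be removed.

\begin{theorem}[Limits of near-extremal selection]\label{thm:limits}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For every space $Y$ in Theorem~\ref{thm:main}, any constant for which
\eqref{eq:sharp} holds satisfies $C_\eps\gtrsim\eps^{-1/2}$ for small $\eps$.
Hence \eqref{eq:sharp} fails for $\eps=0$.
\item If $Y=\dot W^{s,p}$ with $1<p<\infty$ and $sp\le n-\ell$, then
\eqref{eq:sharp} fails for every $\eps<1$, whatever the constant.
\end{enumerate}
\end{theorem}

We do not determine the exact growth of $C_\eps$ between these bounds.

Let $P$ be the Hodge projection onto exact forms.  After a normalization,
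Theorem~\ref{thm:main} is dual to the estimate
\begin{equation}\label{eq:intro-dual}
 \pair fv\le\int_{\R^n}\sup_{r>0}f(x)\cdot A_rw(x)\,dx+\eps\norm f_{L^1}
 +C_\eps\norm v_Y\norm{Pf}_X,
\end{equation}
where $X$ is a space of order $-s$.

The proof has three parts.  Section~\ref{sec:upcrossing} builds cutoffs
$\theta_k(x)\in(0,1)$ which are close to $1$ where $v$ is large at the $k$th
scale.  They may rise and fall arbitrarily often as $k$ grows.  We show that
their total rise, weighted by the heat extension of $f$, is small up to two
remainders.  Section~\ref{sec:splice} uses the frequencies of $w$ where
$\theta_k$ is close to $1$ and those of $v$ elsewhere.  The falls of $\theta_k$
then produce the first term of \eqref{eq:intro-dual} with coefficient one.  One
remainder is controlled by $Pf$, and the other is made small by averaging over
the threshold in the cutoff.  Section~\ref{sec:duality} passes from
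\eqref{eq:intro-dual} to $u$.  Theorem~\ref{thm:limits} is proved in
Section~\ref{sec:limits}.  No earlier selection theorem is used.

Several ideas come from elsewhere.  Measuring the failure of a vector field to
have constant direction by the $L^1$ increments of its heat extension is due to
Stolyarov \cite{Sto22}, following the martingale model of \cite{ASW21}.
Lemma~\ref{lem:nonconc} is a quantitative form of the invariance argument of
Arroyo-Rabasa \cite{AR20}.  Summing only over scales where a weight doubles, as
in Lemma~\ref{lem:cost}, is a device of \cite{BB07}.  The closest analogue of
Theorem~\ref{thm:main} known to us is M\"uller's sharp version of Zhang's
truncation theorem \cite{Mul99}, which nearly preserves a convex constraint on
gradients while controlling a Lebesgue norm.  For truncation of closed forms see
\cite{Sch21}.  We refer to \cite{Gra14,Tri83} for maximal functions,
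multipliers and function spaces.

\section{Hodge notation and function spaces}\label{sec:notation}

We write $a\cdot b$ for the Euclidean inner product of forms,
$\pair fg=\int f\cdot g$, and $\iota_\xi$ for contraction by $\xi$.  With
$D=-i\nabla$, the Hodge projections are
\[
 P=dd^*|D|^{-2},\qquad P^\perp=d^*d|D|^{-2}.
\]
The spectrum of a distribution is the support of its Fourier transform.  Let
$\cS_0$ be the real Schwartz forms whose spectrum is a compact subset of
$\R^n\setminus\{0\}$.  Elements of homogeneous spaces are tempered
distributions modulo polynomials, and are determined by their action on
$\cS_0$.  The equation $du=dv$ is read in this sense, and is equivalent to
$P^\perp u=P^\perp v$.  If $u-v$ is bounded it holds in the usual sense too,
because a polynomial which is the differential of a bounded form vanishes.

Let $\Delta_j$ be a Littlewood--Paley decomposition with real radial symbols
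supported in $2^{j-1}\le|\xi|\le2^{j+1}$.  The norms of $\dot F^s_{p,q}$ and
$\dot B^s_{p,q}$ are those of $(2^{js}\Delta_jv)_j$ in $L^p(l^q)$ and
$l^q(L^p)$.  Both Hodge projections are bounded on these spaces.  We denote the
centered maximal operator by $\cM$ and set $H_t=e^{-t^2|D|^2}$.  We fix a real
radial Schwartz function $\psi$ with $\widehat\psi=1$ on $B_1$ and
$\widehat\psi=0$ off $B_2$, and write $\psi_t=t^{-n}\psi(\cdot/t)$.  Note that
\begin{equation}\label{eq:avg-lip}
 |\nabla A_rw|\lesssim r^{-1}\norm w_\infty.
\end{equation}

A positive function $b$ is \emph{$r$-moderate} if
\[
 b(y)\le(1+|x-y|/r)^{2n}\,b(x)\qquad(x,y\in\R^n).
\]
It is then locally Lipschitz, with $|\nabla b|\le2nb/r$.  A \emph{kernel of
scale $t$} is an even function with
$|\kappa(x)|\le t^{-n}(1+|x|/t)^{-3n-2}$.  If $b$ is $r$-moderate, $t\le r$ and
$|\nabla g|\le b$, direct integration gives
\begin{equation}\label{eq:moderate}
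 |\kappa|*b\lesssim b,\qquad H_tb\simeq b,\qquad
 \int|\kappa(x-y)|\,|g(y)-g(x)|\,dy\lesssim t\,b(x).
\end{equation}

Constants $C$ and implicit constants depend only on $n,\ell,s,p,q$.  Two large
parameters $L\le M$ will appear.  The symbols $C_L$ and $C_M$ denote constants
of the form $CL^C$ and $CM^C$, which may change from line to line.

\section{Reduction to a support-function estimate}\label{sec:reduction}

Let $v,w$ be as in Theorem~\ref{thm:main}.  A limit point of $A_rw(0)$ as
$r\to\infty$ belongs to every $\cK_w(x)$, by \eqref{eq:avg-lip}.  Subtracting
this constant from $w$ and $u$ changes neither differentials nor norms in $Y$,
and at most doubles $\norm w_\infty$.  We may also replace $v$ by $P^\perp v$
and multiply both forms by a scalar.  So we assume
\begin{equation}\label{eq:normal}
 \norm w_\infty\le1,\qquad0\in\cK_w(x)\ \text{for all }x,\qquad
 v=P^\perp w\ne0;
\end{equation}
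if $P^\perp w=0$, then $u=0$ works.  Define
\[
 h(x,\xi)=\sup_{r>0}\xi\cdot A_rw(x),\qquad\cH(f)=\int h(x,f(x))\,dx.
\]
Thus $h(x,\cdot)$ is the support function of $\cK_w(x)$.  It is sublinear, and
$0\le h(x,\xi)\le|\xi|$.  Set
\[
 X=\dot F^{-s}_{p',\infty}\ \text{ if }Y=\dot F^s_{p,q},\qquad
 X=\dot B^{-s}_{p',q'}\ \text{ if }Y=\dot B^s_{p,q}.
\]

\begin{proposition}[Support-function estimate]\label{prop:dual}
Assume \eqref{eq:normal} and let $0<\eps\le1/4$.  For all $f\in\cS_0$,
\[
 \pair fv\le\cH(f)+C\eps\norm f_1+\exp(C\eps^{-C})\norm v_Y\norm{Pf}_X.
\]
\end{proposition}

The next two sections prove this proposition.

\section{The upcrossing estimate}\label{sec:upcrossing}

The form $w$ plays no part in this section; we only use $0\ne v\in Y$.

\subsection{Nonconcentration}
A form which is nearly coclosed and has nearly constant direction spreads its
mass in at least $\ell$ dimensions.

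\begin{lemma}\label{lem:nonconc}
Let $F$ be a smooth $\ell$-form, let $B^*=B(x,4r)$, and put
\[
 \mathsf m=\int_{B^*}|F|,\qquad
 \mathsf d=\int_{B^*}|F|-\Bigl|\int_{B^*}F\Bigr|,\qquad
 \mathsf q=r\int_{B^*}|d^*F|.
\]
For $z\in B(x,r)$ and $0<\delta\le1$,
\[
 \int_{B(z,\delta r)}|F|\lesssim
 \delta^\ell\mathsf m+\delta^{-\ell-2}\mathsf d+\mathsf q.
\]
\end{lemma}

\begin{proof}
We may take $x=0$, $r=1$.  Choose a unit $\nu\in\Lambda^\ell$ with
$\nu\cdot\int_{B^*}F=|\int_{B^*}F|$, and set $F'=F-|F|\nu$.  Since
$|F'|^2=2|F|(|F|-F\cdot\nu)$, we have
$\int_{B^*}|F'|\le\sqrt{2\mathsf m\mathsf d}$.

Let $\nu_I$ be a coefficient of $\nu$ of largest modulus.  For $i\in I$ put
$\alpha_i=\nu_I^{-1}\iota_{e_i}dx_I$, and define $a_i\in\R^n$ by
$\xi\cdot a_i=(\xi\wedge\alpha_i)\cdot\nu$.  Then $e_j\cdot a_i=\delta_{ij}$ for
$i,j\in I$, so the $a_i$ span an $\ell$-plane $\Pi$.  A vector $y\in\Pi$ equals
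$\sum_{i\in I}y_ia_i$, where the $y_i$ are its Cartesian coordinates.  Hence
$\alpha_y=\sum_{i\in I}y_i\alpha_i$ satisfies $|\alpha_y|\lesssim|y|$.  For
$y\in\Pi$ with $|y|\le1$ and $\zeta\in C_c^\infty(B^*)$, it follows that
\[
 \Bigl|\int(y\cdot\nabla\zeta)|F|\Bigr|
 =|\pair{d(\zeta\alpha_y)}{F-F'}|
 \lesssim\norm\zeta_\infty\mathsf q
 +\norm{\nabla\zeta}_\infty\sqrt{\mathsf m\mathsf d}.
\]
Take $\one_{B(z,\delta)}\le\zeta\le\one_{B(z,2\delta)}$ with
$|\nabla\zeta|\lesssim1/\delta$.  Apply the last estimate to $\zeta(\cdot-ty)$
and integrate over $0\le t\le1$:
\[
 \int\zeta|F|\le\int\zeta(\cdot-y)|F|
 +C\mathsf q+C\delta^{-1}\sqrt{\mathsf m\mathsf d}.
\]
The mean of $\zeta(\cdot-y)$ over the unit disc of $\Pi$ is $O(\delta^\ell)$
everywhere.  Finally,
$\delta^{-1}\sqrt{\mathsf m\mathsf d}\le
\delta^\ell\mathsf m+\delta^{-\ell-2}\mathsf d$.
\end{proof}

\subsection{A gauge for the size of $v$}
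Since $sp>n-\ell$, we can fix $1<\tau<\tau_1<p$ and $0<\sigma<s$ with
\[
 \gamma:=\sigma-\frac{n-\ell}\tau>0.
\]
For $G\in L^p$ put $G^*(x,r)=\sup_{R\ge r}(A_R|G|^{\tau_1}(x))^{1/\tau_1}$.
Define
\begin{equation}\label{eq:gauge}
 b(x,r)=
 \begin{cases}
 r^sG^*(x,r),\quad G=\sup_j2^{js}|\Delta_jv|,&Y=\dot F^s_{p,q},\\[1mm]
 \sum_j\min\{(2^jr)^\sigma,(2^jr)^{s+1}\}\,(\Delta_jv)^*(x,r),
 &Y=\dot B^s_{p,q}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:gauge}
The gauge has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item $0<b(x,r)\lesssim r^{s-n/p}\norm v_Y$ and
$|\Delta_jv(x)|\lesssim b(x,2^{-j})$.
\item $b(\cdot,r)$ is $r$-moderate, and $b(x,r')\simeq b(x,r)$ for
$r\le r'\le2r$.
\item $\bigl(A_r[b(\cdot,r/N)^\tau](x)\bigr)^{1/\tau}\lesssim N^{-\sigma}b(x,r)$
for $N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives $G^*(x,r)\lesssim r^{-n/p}\norm G_p$.  Moreover,
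$\Delta_jv$ is reproduced by convolution with $\psi_{2^{-j-2}}$, so
$|\Delta_jv|\lesssim(\Delta_jv)^*(\cdot,2^{-j})$.  This proves (a).  Part (b)
follows from $B(y,R)\subset B(x,R+|x-y|)$ and
$G^*(x,2r)\le G^*(x,r)\le2^nG^*(x,2r)$.  For $y\in B(x,r)$,
\[
 G^*(y,r/N)\lesssim G^*(x,r)
 +\cM\bigl(|G|^{\tau_1}\one_{B(x,2r)}\bigr)(y)^{1/\tau_1}.
\]
As $\tau<\tau_1$, Kolmogorov's inequality bounds the $L^\tau$ mean of the right
side over $B(x,r)$ by $CG^*(x,r)$.  The numerical factors in \eqref{eq:gauge}
gain at least $N^{-\sigma}$ when $r$ is replaced by $r/N$.  Minkowski's
inequality now gives (c).
\end{proof}

\subsection{Cutoffs and the heat extension}
Fix $L\ge4$ with $L^s\ge8$, and also $M\ge L^2$, $\lambda>0$ and $f\in\cS_0$.
The $k$th step concerns frequencies near $L^k$.  The cutoff lives at a much
coarser scale, and $f$ is smoothed at a much finer one:
\[
 r_k=ML^{-k},\qquad t_k=M^{-1}L^{-k},\qquad
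 b_k=b(\cdot,r_k),\qquad F_k=H_{t_k}f.
\]
Set
\[
 \theta_k=\frac{\lambda b_k}{1+\lambda b_k},\qquad
 \rho_k=\theta_k(1-\theta_k),\qquad
 E_k=\rho_k\Bigl(\frac{b_{k+1}}{b_k}-\frac12\Bigr)_+.
\]
The logarithms of $\theta_k$, $1-\theta_k$ and $\rho_k$ are $1$-Lipschitz
functions of $\log b_k$.  These three functions are therefore $r_k$-moderate,
and change by a factor at most $C_L$ when $k$ increases by one.  Also
\begin{equation}\label{eq:theta-smooth}
 |\nabla\theta_k|\lesssim\rho_k/r_k,\qquad
 |\theta_k-\theta_{k+1}|\le C_L\rho_k.
\end{equation}
Concavity of $t\mapsto t/(1+t)$ gives the basic inequality
\begin{equation}\label{eq:concave}
 \theta_{k+1}-\theta_k\le\rho_k\Bigl(\frac{b_{k+1}}{b_k}-1\Bigr)
 \le E_k-\tfrac12\rho_k.
\end{equation}
In particular, $E_k$ bounds the rise $(\theta_{k+1}-\theta_k)_+$.

All series below converge absolutely, because
\begin{equation}\label{eq:finite}
 \sum_{k\in\Z}\int\theta_k|F_k|<\infty,\qquad
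 \lim_{k\to\infty}\int\theta_k|f|=0.
\end{equation}
Indeed, $\norm{F_k}_1=O(1/t_k)$ as $k\to-\infty$, since $\int f=0$.  For
$k\ge0$ the $F_k$ are bounded in the Schwartz space, while
$A_{r_0}b_k(x)\lesssim L^{-k\sigma}b_0(0)(1+|x|)^{2n}$ by
Lemma~\ref{lem:gauge}.

Let $\kappa_k$ have Fourier transform
$(e^{t_k^2|\xi|^2}-1)\widehat\psi(L^{-k-2}\xi)$.  Since
$t_kL^{k+2}=L^2/M\le1$, it is $CL^4M^{-2}$ times a kernel of scale $L^{-k-2}$.
For bounded $Z$ with spectrum in $\{|\xi|<L^{k+2}\}$,
\begin{equation}\label{eq:transfer}
 \pair fZ=\pair{F_k}{Z+\kappa_k*Z}.
\end{equation}
The same identity holds with $d^*f$ and $d^*F_k$ in place of $f$ and $F_k$.

The remainders are expressed through
\[
 \cD_k=H_{r_k}|F_k|-|H_{r_k}F_k|,\quad
 Q_k=r_k\cM(d^*F_k),\quad
 J_k=\{b_{k+1}>b_k/4\}.
\]
None of these depends on $\lambda$.  We have $\cD_k\ge0$, and $\norm{F_k}_1$
increases to $\norm f_1$.  If $i$ is the least integer with $L^i\ge2M^2$, then
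$\int\cD_k\le\norm{F_k}_1-\norm{F_{k-i}}_1$.  Hence
\begin{equation}\label{eq:defect}
 \sum_k\int\cD_k\le C_M\norm f_1.
\end{equation}

\begin{lemma}[Cost of the codifferential]\label{lem:cost}
For every $c>0$,
\[
 \sum_k\int\bigl(b_k\one_{J_k}+c\one_{\{b_k>c\}}\bigr)Q_k
 \le C_M\norm v_Y\norm{Pf}_X.
\]
\end{lemma}

\begin{proof}
Call the bracket $\beta_k$.  Since $d^*f=d^*Pf$, the usual kernel bounds give
$|d^*F_k|\lesssim\sum_j2^j(1+2^jt_k)^{-s-2}\cM(\Delta_jPf)$.  Therefore
\[
 r_k^sQ_k\lesssim M^{2s+2}\sum_j
 \frac{(2^jt_k)^{s+1}}{(1+2^jt_k)^{s+2}}\,
 \cM\cM(2^{-js}\Delta_jPf).
\]
By the maximal theorem and Schur's test, $(r_k^sQ_k)_k$ has norm at most
$C_M\norm{Pf}_X$ in $L^{p'}(l^\infty)$ in the Triebel--Lizorkin case, and in
$l^{q'}(L^{p'})$ in the Besov case.  It remains to bound $(r_k^{-s}\beta_k)_k$
by $C\norm v_Y$ in $L^p(l^1)$, respectively $l^q(L^p)$.

In the first case $G_k=r_k^{-s}b_k$ is nondecreasing in $k$ and is bounded by
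$G_\infty=(\cM G^{\tau_1})^{1/\tau_1}$, where
$\norm{G_\infty}_p\lesssim\norm v_Y$.  On $J_k$ we have
$G_{k+1}>L^sG_k/4\ge2G_k$.  Thus
\[
 \sum_kr_k^{-s}\beta_k\le\sum_k(G_{k+1}-G_k)
 +\sum_{k:\,cr_k^{-s}<G_\infty}cr_k^{-s}\le3G_\infty.
\]
In the second case we use $\beta_k\le2b_k$, the bound
\[
 r_k^{-s}\norm{b_k}_p\lesssim
 \sum_j\min\{(2^jr_k)^{\sigma-s},2^jr_k\}\,2^{js}\norm{\Delta_jv}_p,
\]
and Schur's test.
\end{proof}

\subsection{Summation over scales}
Write
\begin{gather*}
 \Sigma_\rho=\sum_k\int\rho_k|F_k|,\qquad
 \Sigma_E=\sum_k\int E_k|F_k|,\\
 \cR=\sum_k\int\rho_k\cD_k+\lambda\sum_k\int_{J_k}b_kQ_k.
\end{gather*}
Let $T_k=H_t$ with $t^2=t_{k-1}^2-t_k^2$, so that $F_{k-1}=T_kF_k$.

\begin{lemma}[Approximate submartingales]\label{lem:sum}
Suppose that $0\le g_k\le|F_k|$ and $g_{k-1}\le T_kg_k+\pi_k$, where
$\pi_k\ge0$.  Then
\[
 \sum_k\int(\theta_k-\theta_{k+1})g_k
 \le\limsup_{k\to\infty}\int g_k+\sum_k\int\pi_k+CM^{-1}\Sigma_\rho.
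\]
\end{lemma}

\begin{proof}
By \eqref{eq:finite}, the left side equals $\sum_k\int\theta_k(g_k-g_{k-1})$.
The $k$th term is at most
\[
 \int(\theta_k-T_k\theta_k)g_k+\int\theta_k(T_kg_k-g_{k-1}+\pi_k).
\]
Since $t_{k-1}/r_k\le1/M$, \eqref{eq:moderate} and \eqref{eq:theta-smooth} give
$|\theta_k-T_k\theta_k|\lesssim M^{-1}\rho_k$.  In the second integral the
bracket is nonnegative and $\theta_k\le1$.  That integral is thus at most
$\int g_k-\int g_{k-1}+\int\pi_k$.  Now sum over $k$.
\end{proof}

\begin{proposition}[Upcrossing estimate]\label{prop:up}
There is $L_0=L_0(n,\ell,s,p,q)$ such that, for $L\ge L_0$,
\begin{align*}
 \Sigma_\rho+\sum_k\int|\theta_k-\theta_{k+1}|\,|F_k|
 &\le C\norm f_1+C_L\cR,\\
 \Sigma_E&\le CL^{-\gamma}\norm f_1+C_L\cR.
\end{align*}
\end{proposition}

\begin{proof}
\emph{One ball.}
Let $B=B(x,r_k)$, and take $\mathsf m,\mathsf d,\mathsf q$ from
Lemma~\ref{lem:nonconc} for $F=F_k$ and $r=r_k$.  With
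$\mathsf m'=\mathsf m+L^{2\ell+2}(\mathsf d+\mathsf q)$, that lemma gives
$\int_{B(z,r_{k+1})}|F_k|\lesssim L^{-\ell}\mathsf m'$ for $z\in B$.  Since
$b_{k+1}$ is $r_{k+1}$-moderate,
\[
 b_{k+1}(y)^\tau\lesssim r_{k+1}^{-n}\int_{B\cap B(y,r_{k+1})}b_{k+1}^\tau
 \qquad(y\in B).
\]
Fubini's theorem and Lemma~\ref{lem:gauge}(c) yield
\[
 \int_Bb_{k+1}^\tau|F_k|\lesssim L^{n-\sigma\tau-\ell}\,b_k(x)^\tau\mathsf m'
 =L^{-\gamma\tau}b_k(x)^\tau\mathsf m'.
\]
On $B$ we have $E_k\lesssim\rho_k(x)b_{k+1}/b_k(x)$.  H\"older's inequality for
the measure $|F_k|\,dy$ therefore gives
\begin{equation}\label{eq:one-ball}
 \int_BE_k|F_k|\lesssim L^{-\gamma}\rho_k(x)\,\mathsf m'.
\end{equation}
Choose a unit $\nu$ with $\nu\cdot H_{r_k}F_k(x)=|H_{r_k}F_k(x)|$.  The
function $|F_k|-\nu\cdot F_k$ is nonnegative, so
\[
 \mathsf d\le\int_{B(x,4r_k)}(|F_k|-\nu\cdot F_k)\lesssim r_k^n\cD_k(x).
\]

\emph{Integration over the center.}
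The left side of \eqref{eq:one-ball} vanishes unless $x$ lies in the
$r_k$-neighborhood $\Omega_k$ of $\{b_{k+1}>b_k/2\}$.  By moderateness, each
point of the latter set is the center of a ball of radius $c_nr_{k+1}$
contained in $J_k$.  Hence $\one_{\Omega_k}\le C_LA_{2r_k}\one_{J_k}$.  Using
$\rho_k\le\lambda b_k$ and Fubini's theorem, we find
\[
 \int_{\Omega_k}\rho_kr_kA_{4r_k}|d^*F_k|
 \le C_L\lambda\int_{J_k}b_kr_kA_{6r_k}|d^*F_k|
 \le C_L\lambda\int_{J_k}b_kQ_k.
\]
Also $\int\rho_kA_{4r_k}|F_k|\lesssim\int\rho_k|F_k|$.  Divide
\eqref{eq:one-ball} by $|B|$, integrate in $x$ and sum in $k$.  The result is
\begin{equation}\label{eq:E}
 \Sigma_E\le CL^{-\gamma}\Sigma_\rho+C_L\cR.
\end{equation}

\emph{Absorption.}
Lemma~\ref{lem:sum} with $g_k=|F_k|$ and $\pi_k=0$ gives
\[
 \Sigma_\theta:=\sum_k\int(\theta_k-\theta_{k+1})|F_k|
 \le\norm f_1+CM^{-1}\Sigma_\rho.
\]
By \eqref{eq:concave}, $\Sigma_\rho\le2\Sigma_\theta+2\Sigma_E$.  Since
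$\Sigma_\rho$ is finite, for large $L$ we obtain
$\Sigma_\rho\le4\norm f_1+C_L\cR$.  The remaining assertions follow from
\eqref{eq:E} and $|\theta_k-\theta_{k+1}|\le\theta_k-\theta_{k+1}+2E_k$.
\end{proof}

\section{Splicing the two representatives}\label{sec:splice}

Assume \eqref{eq:normal} and let $0<\eps\le1/4$.

\subsection{Band-limited averages}
Put $R=C/\eps$ with $C$ large, and define
\[
 K=\psi_{1/R}*\frac{\one_{B_1}}{|B_1|},\qquad
 \varphi=K+\psi_R-K*\psi_R.
\]
Both $K-\one_{B_1}/|B_1|$ and $\psi_R-K*\psi_R$ have $L^1$ norm $O(1/R)$, and
$1-\widehat\varphi=(1-\widehat K)(1-\widehat{\psi_R})$.  Hence
\begin{equation}\label{eq:phi}
 \Bigl\|\varphi-\frac{\one_{B_1}}{|B_1|}\Bigr\|_1\le\eps,\qquad
 \widehat\varphi=1\ \text{on }B_{1/R},\qquad
 \widehat\varphi=0\ \text{off }B_{2R}.
\end{equation}
Fix $L=C\eps^{-C}$ so large that Proposition~\ref{prop:up} applies,
$L\ge4R^2$ and $L^{-\gamma}\le\eps$.  Then $1/\eps\le L$, and each fixed
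Schwartz seminorm of $\varphi$ is at most $C_L$.  Let $S_k$ be convolution with
$L^{kn}\varphi(L^k\cdot)$, and put $W_k=A_{L^{-k-1}}w$.  Thus
\begin{equation}\label{eq:SW}
 |S_{k+1}w-W_k|\le\eps,\qquad|W_k|\le1.
\end{equation}

We flatten the cutoffs near their extreme values and then localize them in
frequency:
\[
 \chi_k=\min\Bigl\{1,\frac{(\theta_k-\eps)_+}{1-2\eps}\Bigr\},\qquad
 \vartheta_k=S_{k-1}\chi_k.
\]
By \eqref{eq:moderate} and \eqref{eq:theta-smooth},
\begin{equation}\label{eq:vartheta}
 |\vartheta_k|\le C_L\theta_k,\qquad
 |\vartheta_k-\chi_k|+L^{-k}|\nabla\vartheta_k|\le C_LM^{-1}\rho_k.
\end{equation}

\subsection{The principal term}
The convex hull appears in the following estimate.

\begin{lemma}\label{lem:principal}
We have
\[
 \sum_k\pair{F_k}{(\chi_k-\chi_{k+1})W_k}
 \le\cH(f)+\Bigl(C\eps+\frac{C_L}M\Bigr)\norm f_1+C_L\cR.
\]
\end{lemma}

\begin{proof}
Where $\chi_k\ne\chi_{k+1}$, the numbers $\theta_k,\theta_{k+1}$ are neither
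both at most $\eps$ nor both at least $1-\eps$.  There we have
$\rho_k\ge1/\Gamma$, for a constant $\Gamma$ of the form $C_L$.  Put
\[
 V_k=\min\{1,\Gamma\rho_k\}\,W_k,\qquad
 g_k=\sup_{j\le k}\,(F_k\cdot V_j)_+.
\]
Then $V_k=W_k$ where $\chi_k\ne\chi_{k+1}$, and
$|\nabla V_k|\le C_LL^k\rho_k$ by \eqref{eq:avg-lip}.  Moreover
$0\le g_k\le h(\cdot,F_k)\le|F_k|$.  Since $F_k\to f$ in $L^1$, we get
$\limsup_{k\to\infty}\int g_k\le\cH(f)$.  Separating the two signs of
$\theta_k-\theta_{k+1}$ and using \eqref{eq:concave}, we find
\begin{equation}\label{eq:signs}
 (\chi_k-\chi_{k+1})F_k\cdot W_k
 \le\frac{(\theta_k-\theta_{k+1})g_k+2E_k|F_k|}{1-2\eps}.
\end{equation}

Write $T_k(\cdot)$ for the kernel of $T_k$.  From $F_{k-1}=T_kF_k$ we obtain
$g_{k-1}\le T_kg_k+\pi_k$, with
\[
 \pi_k(x)=\sum_{j<k}\int T_k(x-y)\,|F_k(y)|\,|V_j(x)-V_j(y)|\,dy.
\]
Integrating first in $x$ and applying \eqref{eq:moderate},
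\[
 \int\pi_k\le\frac{C_L}M\sum_{j<k}L^{j-k}\int\rho_j|F_k|.
\]
For $j<k$ we have $F_j=H_tF_k$ with $t\le r_j$.  As
$\rho_j\simeq H_t\rho_j$, $\rho_j\le1$ and $H_t|F_k|\ge|F_j|$,
\[
 \int\rho_j|F_k|\lesssim\int\rho_jH_t|F_k|
 \le\int\rho_j|F_j|+\norm{F_k}_1-\norm{F_j}_1.
\]
Summing first over pairs with a fixed difference $i=k-j$ gives
\[
 \sum_k\int\pi_k\le\frac{C_L}M\sum_{i\ge1}L^{-i}
 \bigl(\Sigma_\rho+i\norm f_1\bigr)
 \le\frac{C_L}M\bigl(\Sigma_\rho+\norm f_1\bigr).
\]
Now integrate and sum \eqref{eq:signs}, and apply Lemma~\ref{lem:sum} and
Proposition~\ref{prop:up}.  The claim follows because $L^{-\gamma}\le\eps$ and
$(1-2\eps)^{-1}\cH(f)\le\cH(f)+4\eps\norm f_1$.
\end{proof}

\subsection{Completion of the support-function estimate}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
\emph{The splicing identity.}
Set
\[
 w_k=(S_{k+1}-S_k)w,\qquad v_k=(S_{k+1}-S_k)v=P^\perp w_k,\qquad
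 \phi_k=d^*|D|^{-2}w_k.
\]
Then $w_k=v_k+d\phi_k$.  These forms have spectrum in
$L^k/R\le|\xi|\le2RL^{k+1}$, and
\begin{equation}\label{eq:blocks}
 |v_k|+L^k|\phi_k|\le C_L,\qquad|v_k|\le C_Mb_k.
\end{equation}
The first bound uses $\norm w_\infty\le1$.  For the second, only the pieces
$\Delta_jv$ with $L^{k-1}\le2^j\le L^{k+2}$ contribute to $v_k$.  Each is at
most $C_Mb_k$ by Lemma~\ref{lem:gauge}, and \eqref{eq:moderate} applies.

The product rule gives
\[
 v_k+d(\vartheta_k\phi_k)
 =\vartheta_kw_k+(1-\vartheta_k)v_k+d\vartheta_k\wedge\phi_k.
\]
Pair this with $f$, sum over $|k|\le N$, and sum by parts in the first term on
the right.  The boundary term $\pair f{\vartheta_{-N}S_{-N}w}$ vanishes for
large $N$, since the spectra are disjoint.  The boundary term
$\pair f{\vartheta_{N+1}S_{N+1}w}$ tends to zero by \eqref{eq:finite} and
\eqref{eq:vartheta}.  Hence
\begin{equation}\label{eq:splice}
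 \pair fv=\sum_k\pair f{Z_k}-\sum_k\pair{d^*f}{\vartheta_k\phi_k},
\end{equation}
where
\[
 Z_k=(\vartheta_k-\vartheta_{k+1})S_{k+1}w+(1-\vartheta_k)v_k
 +d\vartheta_k\wedge\phi_k.
\]
Both $Z_k$ and $\vartheta_k\phi_k$ have spectrum in
$|\xi|\le4RL^{k+1}<L^{k+2}$, so \eqref{eq:transfer} applies to them.

\emph{The first sum.}
Where $\chi_k<1$ we have $1-\theta_k>\eps$, and so
$\lambda b_k=\rho_k(1-\theta_k)^{-2}\le\eps^{-2}\rho_k$.  Thus
$(1-\chi_k)|v_k|\le C_M\lambda^{-1}\rho_k$.  Together with \eqref{eq:SW},
\eqref{eq:vartheta} and \eqref{eq:blocks}, this gives
\[
 |Z_k-(\chi_k-\chi_{k+1})W_k|
 \le2\eps|\theta_k-\theta_{k+1}|
 +\Bigl(\frac{C_L}M+\frac{C_M}\lambda\Bigr)\rho_k.
\]
In particular $|Z_k|\le(C_L+C_M/\lambda)\rho_k$ by \eqref{eq:theta-smooth}, and
therefore $|\kappa_k*Z_k|\le(C_L/M+C_M/\lambda)\rho_k$.

Choose $M\ge L^2$ so that the quantities $C_L/M$ here and in
Lemma~\ref{lem:principal} are at most $\eps$.  Then choose $\lambda_0\ge1$ so
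that the quantities $C_M/\lambda_0$ are at most $\eps$.  Both parameters are
bounded by $C\eps^{-C}$.  For $\lambda\ge\lambda_0$, \eqref{eq:transfer},
Lemma~\ref{lem:principal} and Proposition~\ref{prop:up} yield
\begin{equation}\label{eq:first}
 \sum_k\pair f{Z_k}\le\cH(f)+C\eps\norm f_1+C_L\cR.
\end{equation}

\emph{The second sum.}
Apply \eqref{eq:transfer} and $|\phi_k|\le C_LL^{-k}$.  Move the absolute values
of $\kappa_k$ and of the kernel of $S_{k-1}$ onto $|d^*F_k|$.  These kernels
have radially decreasing majorants of integral at most $C_L$, and so does their
convolution.  Consequently
\begin{equation}\label{eq:second}
 |\pair{d^*f}{\vartheta_k\phi_k}|\le C_L\int\chi_kQ_k
 \le C_L\int_{\{\lambda b_k>\eps\}}Q_k.
\end{equation}

\emph{Averaging the threshold.}
Let $\lambda_0\le\lambda\le\lambda_1$.  Combine
\eqref{eq:splice}--\eqref{eq:second} with Lemma~\ref{lem:cost} for
$c=\eps/\lambda_1$:
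\[
 \pair fv\le\cH(f)+C\eps\norm f_1+C_L\sum_k\int\rho_k\cD_k
 +C_M\lambda_1\norm v_Y\norm{Pf}_X.
\]
Only $\rho_k$ depends on $\lambda$ in this inequality, and at every point
\[
 \int_0^\infty\rho_k\,\frac{d\lambda}\lambda
 =\int_0^\infty\frac{b_k\,d\lambda}{(1+\lambda b_k)^2}=1.
\]
Average over $[\lambda_0,\lambda_1]$ with respect to $d\lambda/\lambda$.  By
\eqref{eq:defect}, the third term on the right becomes at most
$C_M\norm f_1/\log(\lambda_1/\lambda_0)$.  The choice
$\lambda_1=\lambda_0\exp(C_M/\eps)$ finishes the proof.
\end{proof}

\section{Duality and near-extremal representatives}\label{sec:duality}

We first record that at the critical exponent a bounded representative always
exists.  Estimates of this type are known \cite{VS10}; here the bound follows
from Proposition~\ref{prop:up}.

\begin{lemma}\label{lem:critical}
If $sp=n$, then $m(v)\lesssim\norm v_Y$ for all $v\in Y$.
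\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauge}(a) we may normalize $\norm v_Y\simeq1$ and $b\le1$.
Use Section~\ref{sec:upcrossing} with a fixed large $L$, $M=L^2$ and
$\lambda=1$, so that $\rho_k\ge b_k/4$.  Let $f\in\cS_0$ with $d^*f=0$.  Then
$Q_k=0$, so \eqref{eq:defect} and Proposition~\ref{prop:up} give
$\sum_k\int b_k|F_k|\lesssim\norm f_1$.  If $L^k\le2^j<L^{k+1}$, then
$|\pair f{\Delta_jv}|\lesssim\int b_k|F_k|$ by \eqref{eq:transfer} and
Lemma~\ref{lem:gauge}.  Hence $|\pair fv|\lesssim\norm f_1$.  Extending this
functional to $L^1$, we get $w$ with $\norm w_\infty\lesssim1$ and
$\pair f{v-w}=0$ for all coclosed $f\in\cS_0$.  This means $dw=dv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:normal}.  After replacing $\eps$ by a fixed multiple of it,
Proposition~\ref{prop:dual} says that the functional $(f,f)\mapsto\pair fv$, on
the diagonal of $L^1\times\cS_0$, is dominated by the sublinear functional
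\[
 (f_1,f_2)\longmapsto\cH(f_1)+\eps\norm{f_1}_1+C_\eps\norm v_Y\norm{Pf_2}_X.
\]
Take a dominated linear extension.  Its restriction to $L^1\times\{0\}$ is
given by some $u\in L^\infty$, and
\begin{align}
 \pair fu&\le\cH(f)+\eps\norm f_1&&(f\in L^1),\label{eq:HB1}\\
 |\pair f{v-u}|&\le C_\eps\norm v_Y\norm{Pf}_X&&(f\in\cS_0).\label{eq:HB2}
\end{align}
In \eqref{eq:HB1} take $f=\xi\one_U$, where $|U|<\infty$ and $\xi$ runs through
a countable dense set.  For almost every $x$ we obtain
$\xi\cdot u(x)\le h(x,\xi)+\eps|\xi|$ for all $\xi$.  This is the statement
$\dist(u(x),\cK_w(x))\le\eps$.

Coclosed $f$ in \eqref{eq:HB2} give $du=dv$.  Next take a finite sum
$f=\sum_j2^{js}\Delta_jg_j$ with $g_j\in C_c^\infty$.  By the maximal theorem,
$\norm{Pf}_X$ is at most a constant times the norm of $(g_j)$ in
$L^{p'}(l^\infty)$, respectively $l^{q'}(L^{p'})$.  Thus \eqref{eq:HB2} bounds
$v-u$ by $CC_\eps\norm v_Y$ in $\dot F^s_{p,1}\subset\dot F^s_{p,q}$,
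respectively in $\dot B^s_{p,q}$.  This proves \eqref{eq:main}.

If $m(v)<\infty$, weak-$*$ compactness provides a representative $w$ with
$\norm w_\infty=m(v)$.  Each $\cK_w(x)$ then lies in the closed ball of radius
$m(v)$, and \eqref{eq:sharp} follows.  The last assertion is
Lemma~\ref{lem:critical}.
\end{proof}

\section{Two obstructions}\label{sec:limits}

\subsection{The loss cannot be removed}
The example calibrates a family of corrugated spheres.  A corrugation of slope
$\beta$ is inherited by every nearly minimal representative, although modulo
exact forms it has size only $\beta^2$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(i)}]
Write $x=(x',x'')\in\R^{\ell+1}\times\R^{n-\ell-1}$, and put
\[
 \varrho=|x'|,\quad\bn=x'/\varrho,\quad\bt=e_1-(e_1\cdot\bn)\bn,\quad
 \omega=dx_1\wedge\dots\wedge dx_{\ell+1}.
\]
For $0<\delta\le\beta\le1/4$ set $a=\beta x_1/\delta$, $c=\varrho/\delta$ and
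$\Phi=\varrho+\frac\delta2\sin a\sin c$.  Then
\[
 \nabla\Phi=\bigl(1+\tfrac12\sin a\cos c\bigr)(\bn+\beta\alpha e_1),\qquad
 \alpha(a,c)=\frac{\cos a\sin c}{2+\sin a\cos c}.
\]
Hence $N=\nabla\Phi/|\nabla\Phi|=\bn+\beta\alpha\bt+O(\beta^2)$.  Here and
below, $O(\beta^2)$ denotes a term whose derivatives of each order $j\ge0$ are
bounded by $C_j\beta^2\delta^{-j}$ on $\{\varrho>1/2\}$.  Since $\alpha$ is odd
in $c$, it equals $\partial_c\widetilde\alpha$ for a smooth periodic function
$\widetilde\alpha(a,c)$.

Fix $\zeta\in C_c^\infty(\{\varrho>1/2\})$ with $0\le\zeta\le1$ and $\zeta=1$
on $U=\{1\le\varrho\le6,\ |x''|\le2\}$.  Define
\[
 w=\zeta\,\iota_N\omega,\qquad
 v=w-d\bigl(\delta\beta\zeta\widetilde\alpha\,\iota_\bn\iota_\bt\omega\bigr).
\]
Because $\bn\cdot\bt=0$, we have
$d\varrho\wedge\iota_\bn\iota_\bt\omega=\iota_\bt\omega$.  The terms of order
$\beta$ therefore cancel, and $v=\zeta\iota_\bn\omega+O(\beta^2)$ with fixed
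compact support.  As $s>0$,
\begin{equation}\label{eq:v-upper}
 \norm v_Y\lesssim\norm v_{\dot B^s_{p,1}}\lesssim1+\beta^2\delta^{-s}.
\end{equation}

Let $\Psi$ be smooth, constant on $(-\infty,2]$ and zero on $[5,\infty)$, with
$\Psi'>0$ on $(2,5)$.  Let $\zeta_1(x'')\ge0$ be smooth, supported in $|x''|<2$
and equal to $1$ for $|x''|\le1$.  The form
\[
 f=-d^*\bigl(\Psi(\Phi)\zeta_1\omega\bigr)
 =\Psi'(\Phi)\zeta_1\,\iota_{\nabla\Phi}\omega
\]
is supported in $U$ and satisfies $f=|f|w$ and $\norm f_1\lesssim1$.  Also
$|f|\simeq1$ on $U_0=\{3<\varrho<4,\ |x''|<1\}$.  Every bounded representative
$u$ of $v$ has $\pair fu=\pair fw=\norm f_1$.  Thus $m(v)=1$.  If
$\norm u_\infty\le1+\eps$, then
\begin{equation}\label{eq:calibrate}
 \int|f|\,|u-w|^2=\int|f|(|u|^2-1)\le3\eps\norm f_1.
\end{equation}

Fix a nonzero $\eta\in C_c^\infty(U_0)$ with $\eta\ge0$, and put
$g=\eta\cos a\sin c\;\iota_\bt\omega$.  Then
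\[
 \pair wg\ge\frac\beta3\int\eta|\bt|^2\cos^2a\sin^2c-C\beta^2,
\]
and the integral tends to $\frac14\int\eta|\bt|^2>0$ as $\delta\to0$.  By
\eqref{eq:calibrate}, $|\pair{u-w}g|\lesssim\sqrt\eps$.  Take
$\beta=C\sqrt\eps$ with $C$ large.  For small $\eps$, and then small $\delta$,
we get $\pair ug\gtrsim\beta$.

The phases $(\pm\varrho\pm\beta x_1)/\delta$ occurring in $g$ have gradients of
length between $3/(4\delta)$ and $5/(4\delta)$.  By nonstationary phase,
$g=g_1+g_2$, where $g_1$ has spectrum in $|\xi|\simeq1/\delta$,
$\norm{g_1}_{p'}\lesssim1$ and $\norm{g_2}_1\lesssim\delta^s$.  Therefore
$\beta\lesssim\pair ug\lesssim\delta^s(\norm u_Y+1)$.  If $u$ satisfies
\eqref{eq:sharp}, then \eqref{eq:v-upper} gives
\[
 \beta\lesssim C_\eps(\delta^s+\beta^2)+\delta^s.
\]
Letting $\delta\to0$ shows $C_\eps\gtrsim1/\beta\simeq\eps^{-1/2}$.
\end{proof}

\subsection{The range cannot be enlarged}

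\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(ii)}]
Now write $x=(x',y)\in\R^\ell\times\R^{n-\ell}$,
$\omega=dx_1\wedge\dots\wedge dx_\ell$ and $s_0=(n-\ell)/p\ge s$.  Fix
$\eta\in C_c^\infty(\R^{n-\ell})$ with $0\le\eta\le1$ and $\eta=1$ near $0$.
Put $\eta_N(y)=N^{-1}\sum_{i=1}^N\eta(2^iy)$.  Then $\norm{\eta_N}_p\to0$.  From
$\bigl||D|^{s_0}\eta\bigr|\lesssim(1+|y|)^{-(n-\ell)-s_0}$ we get
\[
 \bigl||D|^{s_0}\eta_N(y)\bigr|\lesssim
 N^{-1}(|y|+2^{-N})^{-s_0}(1+|y|)^{-(n-\ell)},
\]
so $\norm{|D|^{s_0}\eta_N}_p\lesssim N^{1/p-1}\to0$.  Choose an odd function
$a\in\cS_0(\R^\ell)$ with $\norm a_\infty=1$, and set
$v_N=2a(x')\eta_N(y)\omega$.  The Marcinkiewicz multiplier theorem gives
$\norm{v_N}_{\dot W^{s,p}}\to0$.  The form $a\omega$ is closed and
$|v_N-a\omega|\le1$, so $m(v_N)\le1$.

If \eqref{eq:sharp} held, there would be representatives $u_N$ with
$\norm{u_N}_\infty\le1+\eps$ and $\norm{u_N}_{\dot W^{s,p}}\to0$.  A
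subsequence converges weak-$*$ to a bounded form annihilating $\cS_0$, hence to
a constant.  For $\zeta\in C_c^\infty(\R^\ell)$ with $\int\zeta=0$, the
functions
\[
 G_N(y)=\int_{\R^\ell}\zeta(x')\,(u_N-v_N)(x',y)\cdot\omega\,dx'
\]
thus tend to $0$ weak-$*$.  Since $u_N-v_N$ is closed, each $y$-derivative of
its $\omega$-coefficient is a signed sum of $x'$-derivatives of other
coefficients.  Hence the $G_N$ have uniformly Lipschitz versions, and
$G_N(0)\to0$.  Near $y=0$, however,
$|G_N|\ge2|\int\zeta a|-(1+\eps)\norm\zeta_1$.  So
$2|\int\zeta a|\le(1+\eps)\norm\zeta_1$.  Concentrating $\zeta$ at a maximum and
a minimum of $a$ gives $\eps\ge1$.
\end{proof}

\section{Two consequences}\label{sec:consequences}

For the original equation of \cite{BB03}, the supremum norm is governed by the
isoperimetric constant.

\begin{corollary}[The divergence equation]\label{cor:div}
For $n\ge2$, $g\in L^n(\R^n)$ and $0<\eps<1$, there is a vector field $U$ with
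$\operatorname{div}U=g$, $\norm{\nabla U}_{L^n}\le C_\eps\norm g_{L^n}$ and
\[
 \norm U_{L^\infty}
 \le(1+\eps)\sup_{0\ne\zeta\in C_c^\infty}
 \frac{\int g\zeta}{\norm{\nabla\zeta}_{L^1}}
 \le\frac{1+\eps}{n|B_1|^{1/n}}\norm g_{L^n}.
\]
No solution has $L^\infty$ norm smaller than the supremum, and the second
inequality is an equality for $g=\one_{B_1}$.
\end{corollary}

\begin{proof}
Identify vector fields with $(n-1)$-forms and take
$v=-\nabla|D|^{-2}g\in\dot W^{1,n}$.  By the Hahn--Banach theorem the supremum
equals $m(v)$.  Apply \eqref{eq:sharp} and the sharp inequality
$n|B_1|^{1/n}\norm\zeta_{n/(n-1)}\le\norm{\nabla\zeta}_1$.  For
$g=\one_{B_1}$, let $\zeta$ approximate $g$.
\end{proof}

At the cost of a lower-order term, only small balls are needed in
\eqref{eq:main}.

\begin{corollary}[Local convex constraints]\label{cor:local}
In Theorem~\ref{thm:main}, assume also that $w\in L^p$, and let $\delta>0$.
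There is a representative $u$ with
$\norm u_Y\le C'_\eps(\norm v_Y+\delta^{-s}\norm w_{L^p})$ and
\[
 \dist\bigl(u(x),\conv\{A_rw(x):0<r\le\delta\}\bigr)\le\eps\norm w_{L^\infty}
 \quad\text{a.e.},
\]
where $C'_\eps$ depends only on $\eps,n,\ell,s,p,q$.
\end{corollary}

\begin{proof}
Normalize $\norm w_\infty=1$ and assume $\eps\le1/4$.  Let
$N=\lceil1/\eps\rceil$ and $\delta_i=\eps^{2i}\delta$.  With $\varphi$ from
\eqref{eq:phi}, let $S$ be convolution with
$N^{-1}\sum_{i=1}^N\delta_i^{-n}\varphi(\cdot/\delta_i)$.  Apply
Theorem~\ref{thm:main} to $v-Sv$ and $w-Sw$ to get $u'$, and put $u=Sw+u'$.
The norm bound follows from Bernstein's inequality.  The value $u(x)$ is within
$C\eps$ of the closed convex hull of the points
\[
 \frac1N\sum_{i=1}^N\bigl(A_{\delta_i}w+A_rw-A_rA_{\delta_i}w\bigr)(x),
 \qquad r>0.
\]
By \eqref{eq:avg-lip}, the $i$th summand is within $C\eps$ of $A_rw(x)$ if
$r\le\eps\delta_i$, and within $C\eps$ of $A_{\delta_i}w(x)$ if
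$r\ge\delta_i/\eps$.  For each $r$ at most one index satisfies neither
condition, and it contributes $O(1/N)$.  This proves the claim with $C\eps$ in
place of $\eps$, which suffices.
\end{proof}

In particular, suppose that $w(x)\in K(x)$ almost everywhere, where the compact
convex sets $K(x)$ are uniformly continuous in the Hausdorff distance.  Taking
$\delta$ small, we obtain a representative in $Y$ which satisfies the same
constraint up to an arbitrarily small uniform error.

\end{document}
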